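\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathcal L}
\newcommand{\LD}{\mathcal{LD}_p^+}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\begin{center}
{\bf\Large Optimal Bounds for Mixed Monge--Amp\`ere Masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.5cm

{\small {\sc Abstract.} The exact upper bound is found for the total mass of $dd^cu_1\wedge\ldots\wedge dd^cu_n$ over all plurisubharmonic functions of logarithmic growth with prescribed indicators at prescribed points. No general position is assumed, and the bound is explicit in terms of the Newton bodies. On the complex torus, the mass equals the mixed volume of the bodies for all translates of the functions outside a pluripolar set. For full-dimensional bodies, a necessary and sufficient condition for this equality is given.}

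\section{Introduction}

D.~Bernstein's theorem \cite{Be}, which extends that of Kouchnirenko \cite{Ko}, makes three assertions about a system of $n$ polynomials. The number of its isolated zeros in $(\C\setminus\{0\})^n$ is at most the normalized mixed volume $\MV$ of the Newton polytopes. Generic systems attain the bound. Finally, if the bound is positive, the systems attaining it are singled out by a non-degeneracy condition at infinity. For zeros in the whole of $\C^n$, the optimal bound is due to Huber and Sturmfels \cite{HS}, Rojas \cite{Ro} and Mondal \cite{M}.

Rashkovskii \cite{R1}, \cite{R2} brought the problem into pluripotential theory. Here $\log|P_j|$ is replaced with a plurisubharmonic function $u_j$ of logarithmic growth, and the Newton polytope with a compact convex set $K_j$ determined by the indicator of $u_j$ at a chosen point. The main result of \cite{R2}, Theorem~4.1, says that for functions in general position
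\begin{equation}\label{eq:R}
\int_{\C^n}dd^cu_1\wedge\ldots\wedge dd^cu_n\le\MV(K_1^+,\ldots,K_n^+),\qquad K_j^+={\rm conv}(K_j\cup\{0\}).
\end{equation}
The right-hand side can be arbitrarily larger than the best bound. Moreover, the arXiv version of \cite{R2}, to which all our references are made, allows the indicators to be taken at different points, and then (\ref{eq:R}) can fail; see Section~\ref{sect:alg} for both facts. The later monotonicity theorems \cite{WN}, \cite{DDL}, \cite{V1} control the non-pluripolar part of the product. That part leaves out the mass carried by the poles, which for a polynomial system is the entire mass.

Here we replace (\ref{eq:R}) with the best possible inequality, for arbitrary functions and arbitrary points. We then prove plurisubharmonic counterparts of the second and third assertions of Bernstein's theorem. Our criterion for equality concerns the mass on the torus, and its necessity is proved only for full-dimensional $K_j$. Everything else holds without restrictions on the $K_j$.

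\section{Preliminaries and description of results}\label{sect:prelim}

We write $d^c=(\partial-\bar\partial)/2\pi i$, $[n]=\{1,\ldots,n\}$, $G=(\C\setminus\{0\})^n$, $\Log z=(\log|z_1|,\ldots,\log|z_n|)$, $\rho_0=\frac12\log(1+|z|^2)$ and $\omega=dd^c\rho_0$. The class $\LL$ consists of the plurisubharmonic functions $u\not\equiv-\infty$ in $\C^n$ with $u\le C\rho_0+C'$ for some constants. The class $\LD$ consists of the closed positive currents $T$ of bidimension $(p,p)$ with finite degree $\delta(T)=\int T\wedge\omega^p$; equivalently, their mass on the ball of radius $r$ is $O(r^{2p})$.

A {\it body} is a nonempty compact convex set $K\subset[0,\infty)^n$ of any dimension. Its support function is $h_K$, and
$$
\Psi_K(z)=\max_{a\in K}\log\left(|z_1|^{a_1}\cdots|z_n|^{a_n}\right)\in\LL\qquad(0^0=1).
$$
Let $u\in\LL$, $x\in\C^n$, and let $g(t)$ be the mean of $u$ over the torus $\{|z_i-x_i|=e^{t_i}\}$. By \cite[Prop.~1, Th.~1]{R1}, the convex functions $g(Rt)/R$ converge as $R\to+\infty$ to the support function of a body $K=K(u,x)$, and
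\begin{equation}\label{eq:maj}
u(z)\le\Psi_K(z-x)+C,\qquad z\in\C^n.
\end{equation}
The function $\Psi_K$ is the {\it indicator} of $u$ at $x$, and we call $K$ the {\it Newton body} of $u$ at $x$. For $u=\log|P|$ it is the Newton polytope of the Taylor expansion of $P$ at $x$. Every body $K$ is the Newton body of $\Psi_K(\cdot-x)$ at $x$.

The number $\MV(K_1,\ldots,K_n)$ is the coefficient of $\lambda_1\cdots\lambda_n$ in $\Vol(\sum\lambda_jK_j)$. For convex functions $f_j$ on $\R^n$, the positive measure $\MA(f_1,\ldots,f_n)$ assigns to a set $E$ the same coefficient in the volume of the gradient image $\partial(\sum\lambda_jf_j)(E)$. It is the image under $\Log$ of the rotation invariant measure $\bigwedge dd^c(f_j\circ\Log)$; see the proof of \cite[Th.~6]{R1} and polarize.

Functions $u_1,\ldots,u_q$, $q\le p$, are {\it properly intersected} on an open set $U$ with respect to $T\in\LD$ if, for each $m$, the unboundedness loci of any $m$ of them meet $U\cap{\rm supp}\,T$ in a common set of zero $(2p-2m+1)$-dimensional Hausdorff measure. In this case $T\wedge\bigwedge dd^cu_j$ is defined on $U$. It is symmetric, multilinear and continuous along decreasing sequences, and each $u_j$ is locally integrable with respect to the product of $T$ and the other factors \cite[Ch.~III, \S4]{D}.

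For arbitrary $u_1,\ldots,u_p\in\LL$ we follow the approach of \cite{Ce}, \cite{Bl2}. Let $\Omega$ be the largest open set carrying a measure with the following property: on every open $V\subset\Omega$ it is the weak limit of $T\wedge\bigwedge_jdd^cu_{j,k}$, for all locally bounded plurisubharmonic functions $u_{j,k}$ on $V$ decreasing to $u_j$. This measure is the product $T\wedge\bigwedge dd^cu_j$. We denote its total mass by $\mu(T,u_1,\ldots,u_p)$ and its mass on $\Omega\cap U$ by $\mu_U(T,u_1,\ldots,u_p)$, omitting $T$ when $T=1$. The set $\Omega$ contains every open set on which the functions are properly intersected.

We can now describe the results. In Section~\ref{sect:comp} we prove that the total mass is monotone in the functions on any Zariski open set, with no exhaustion condition. Given bodies $K_1,\ldots,K_n$, consider the measure
\begin{equation}\label{eq:nu}
\nu=\MA\left(\max\{h_{K_1},-1\},\ldots,\max\{h_{K_n},-1\}\right).
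\end{equation}
Its atom at the origin is Bernstein's number $\MV(K_1,\ldots,K_n)$, and its total mass is the right-hand side of (\ref{eq:R}). Let $\NN(K_1,\ldots,K_n)$ be the mass it puts on the admissible faces of the negative orthant, as defined in Section~\ref{sect:ind}. Our main result, Theorem~\ref{theo:main}, gives
$$
\mu(u_1,\ldots,u_n)\le\NN(K_1,\ldots,K_n),\qquad K_j=K(u_j,x),
$$
for all $u_j\in\LL$, and the bound is attained for every choice of the bodies. If the bodies are taken at different points, the exact bound is a weighted sum of such numbers. Proposition~\ref{prop:expl} expresses $\NN$ through mixed volumes of coordinate sections.

On the torus, the comparison theorem gives, for any $T\in\LD$,
\begin{equation}\label{eq:torus}
\mu_G(T,u_1,\ldots,u_p)\le\mu_G(T,\Psi_1,\ldots,\Psi_p),\qquad\Psi_j=\Psi_{K(u_j,0)}.
\end{equation}
For $T=1$ the right-hand side is the mixed volume of the Newton bodies. Theorem~\ref{theo:gen} shows that equality holds for generic translates of the $u_j$. Theorem~\ref{theo:crit} describes the case of equality through the functions $\min_{j\in J}(\Psi_j-u_j)$, $J\subset[p]$. For instance, if $n=2$, the $u_j$ are locally bounded and the $K_j$ are two-dimensional, then $\mu_G(u_1,u_2)=\MV(K_1,K_2)$ exactly when the single function $\max\{u_1+\Psi_2,u_2+\Psi_1\}$ has Monge--Amp\`ere mass $2\Vol(K_1+K_2)$. Section~\ref{sect:alg} returns to polynomials.

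\section{Comparison without exhaustion}\label{sect:comp}

\begin{lem}\label{lem:finite}
Let $v_1,\ldots,v_q\in\LL$ be properly intersected on an open set $U$ with respect to $T\in\LD$, and let $v_j\le C\rho_0+O(1)$. Then $\int_UT\wedge\bigwedge dd^cv_j\wedge\omega^{p-q}\le(C+1)^q\delta(T)$.
\end{lem}

{\it Proof.} The functions $\max\{v_j,(C+1)\rho_0-k\}$ are locally bounded and equal $(C+1)\rho_0-k$ off a compact set. By Stokes' theorem the corresponding integral over $\C^n$ is $(C+1)^q\delta(T)$. They decrease to $v_j$ as $k\to\infty$, and mass on an open set is lower semicontinuous. \hfill$\square$

\begin{lem}\label{lem:cut}
Let $U\subset\C^n$ be Zariski open, and let $S$ be a closed positive current of bidimension $(1,1)$ on $U$ with $\int S\wedge\omega<\infty$. There are nonnegative $\chi_r\in C_0^\infty(U)$ increasing to $1$ such that the total variation of $dd^c\chi_r\wedge S$ tends to $0$.
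\end{lem}

{\it Proof.} Write $U=\{P\ne0\}$ with a polynomial mapping $P$. For $m>\deg P$ and large $C$, the function $\tau=m\rho_0-\log|P|+C$ is a smooth positive exhaustion of $U$. We have $dd^c\tau=m\omega-\gamma$ with $\gamma=dd^c\log|P|\ge0$.

Take a smooth concave $f$ on $[0,\infty)$ with $0\le f'\le1$, constant on $[3,\infty)$, and such that $f'\ge1/4$ and $f''\le-1/4$ on $[1,2]$. Since $rf(\tau/r)$ is constant off a compact subset of $U$, its $dd^c$ has zero integral against $S$. Hence
$$
\frac14\int_{r\le\tau\le2r}\left(\gamma+r^{-1}d\tau\wedge d^c\tau\right)\wedge S\le m\int\omega\wedge S .
$$
Put $\chi_r=\kappa(\tau/r)$, where $\kappa$ is smooth, decreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By the last inequality, the variation of $dd^c\chi_r\wedge S$ is $O(1/r)$. \hfill$\square$

\begin{theo}\label{theo:comp}
Let $T\in\LD$, let $U\subset\C^n$ be Zariski open, and let $v_1,\ldots,v_p\in\LL$ be properly intersected on $U$ with respect to $T$. If $u_j\in\LL$ and $u_j\le v_j+C$, then
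$$
\mu_U(T,u_1,\ldots,u_p)\le\mu_U(T,v_1,\ldots,v_p)<\infty,
$$
with equality when $u_j=v_j+O(1)$ for all $j$.
\end{theo}

{\it Proof.} Finiteness is Lemma~\ref{lem:finite}. Suppose first that $u_j=v_j+O(1)$. The unboundedness loci are then the same, so we may change one function at a time, say the first. The product $S$ of $T$ and the other factors satisfies the assumptions of Lemma~\ref{lem:cut}, and
$$
\int\chi_r\,(dd^cu_1-dd^cv_1)\wedge S=\int(u_1-v_1)\,dd^c\chi_r\wedge S\to0 .
$$
This proves the equality.

In general, put $w_{j,k}=\max\{u_j,v_j-k\}=v_j+O(1)$ and fix a continuous function $0\le\phi\le1$ with compact support in $\Omega\cap U$. By the first part and continuity along decreasing sequences, we can choose $l_k\uparrow\infty$ such that
$$
\int\phi\;T\wedge\bigwedge_jdd^c\max\{w_{j,k},-l_k\}\le\mu_U(T,v_1,\ldots,v_p)+1/k .
$$
The functions $\max\{w_{j,k},-l_k\}$ are locally bounded and decrease to $u_j$. Let $k\to\infty$ and take the supremum over $\phi$. \hfill$\square$

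\medskip
Together with (\ref{eq:maj}) this proves (\ref{eq:torus}), since indicators are locally bounded on $G$.

\medskip
{\it Remark.} Let $\LL(G)$ be the cone of functions $v+\langle a,\Log z\rangle$ on $G$ with $v\in\LL$, $a\in\R^n$. It is closed under maxima. The added term is pluriharmonic, so Theorem~\ref{theo:comp} holds for $\LL(G)$ when $U=G$.

\section{Optimal bound in terms of indicators}\label{sect:ind}

Fix bodies $K_1,\ldots,K_n$ and points $x^1,\ldots,x^n\in\C^n$, and put $v_j=\Psi_{K_j}(\cdot-x^j)$. For $I\subset[n]$ let $\R^I$ and $\C^I$ be the corresponding coordinate subspaces, and $K_j^I=K_j\cap\R^I$.

If $a\in K_j^I$, then $\Psi_{K_j}\ge\sum_{i\in I}a_i\log|z_i|$. If $K_j^I=\emptyset$, then $\sum_{i\notin I}a_i$ has a positive minimum $2b$ on $K_j$, so that
\begin{equation}\label{eq:lelong}
\Psi_{K_j}(z)\le2b\log{\rm dist}(z,\C^I)+C
\end{equation}
locally near $\C^I$. Thus the unboundedness locus of $v_j$ is the union of the subspaces $x^j+\C^I$ with $K_j^I=\emptyset$. Consider intersections of such subspaces belonging to $m$ different functions, and let $Z$ be the union of those intersections whose codimension is less than $m$. Then $U=\C^n\setminus Z$ is the largest open set on which the $v_j$ are properly intersected.

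\begin{lem}\label{lem:domain}
If $u_j\in\LL$ and $u_j\le v_j+C$, then the domain $\Omega$ of $\bigwedge dd^cu_j$ lies in $U$.
\end{lem}

{\it Proof.} Suppose a point of $\Omega$ lies on one of the subspaces $L$ forming $Z$, of codimension $q$. Move the point to the origin and write $L=\{z'=0\}$, $z'\in\C^q$. By (\ref{eq:lelong}), after renumbering, $u_j\le2b\log|z'|+C$ for $j\le q+1$ on a ball $B\subset\Omega$ centered at $0$ of radius less than $1$. For a sequence $\delta_k\downarrow0$ put
$$
g_k=\tfrac b2\log(|z'|^2+\delta_k^2)+k^n(|z|^2-1).
$$
Let $u_{j,k}=\max\{u_j,g_k\}$ for $j\le q+1$, and $u_{j,k}=\max\{u_j,-k\}+|z|^2/k$ for $j>q+1$. These functions are locally bounded and decrease to $u_j$ on $B$.

Since $g_k\ge b\log|z'|-k^n$, there is $\epsilon_k>0$, independent of $\delta_k$, such that $u_{j,k}=g_k$ on $B\cap\{|z'|<\epsilon_k\}$ for $j\le q+1$. On this set
$$
\bigwedge_jdd^cu_{j,k}\ge b^qk^{q+1}\left(\tfrac12dd^c\log(|z'|^2+\delta_k^2)\right)^q\wedge(dd^c|z|^2)^{n-q}.
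$$
The $q$-th power on the right tends to $[L]$ as $\delta_k\to0$. If $\delta_k$ decreases fast enough, the masses on $\frac12B$ therefore tend to infinity, which contradicts weak convergence. \hfill$\square$

\medskip
We first compute the mass of the indicators when all $x^j=0$. Put $J(I)=\{j:K_j^I\ne\emptyset\}$. Call $I$ {\it admissible} if $|J(I')|\ge|I'|$ for every $I'\supset I$. The set $Z$ is the union of the $\C^{I'}$ with $|J(I')|<|I'|$, so $U$ is the union of the orbits $\{z:z_i\ne0\Leftrightarrow i\in I\}$ with admissible $I$. Let
$$
F_I=\{t\in\R^n:\ t_i=0\ \text{for}\ i\in I,\ \ t_i<0\ \text{for}\ i\notin I\},
$$
and, with $\nu$ given by (\ref{eq:nu}), define
$$
\NN(K_1,\ldots,K_n)=\sum_{I\ {\rm admissible}}\nu(F_I).
$$
The set $[n]$ is always admissible, and $F_{[n]}=\{0\}$. The function $\max\{h_{K_j},-1\}$ equals $h_{K_j}$ near $0$ and differs from $h_{K_j^+}$ by a bounded function. Hence
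\begin{equation}\label{eq:chain}
\MV(K_1,\ldots,K_n)=\nu(\{0\})\le\NN(K_1,\ldots,K_n)\le\nu(\R^n)=\MV(K_1^+,\ldots,K_n^+).
\end{equation}

\begin{prop}\label{prop:mass}
On $U$ we have $\bigwedge dd^c\Psi_{K_j}=\sum\nu(F_I)\,m_I$, where the sum is over the admissible $I$ and $m_I$ is the normalized Haar measure on the unit torus of $\C^I$. In particular, $\mu(\Psi_{K_1},\ldots,\Psi_{K_n})=\NN(K_1,\ldots,K_n)$.
\end{prop}

{\it Proof.} The functions $\max\{\Psi_{K_j},-k\}$ are locally bounded, so their product does not charge $\C^n\setminus G$. By homogeneity of $h_{K_j}$, its image under $\Log$ is $\nu$ dilated by $k$. Its value on a test function $\phi$ is thus
$$
\int_{\R^n}(2\pi)^{-n}\int_{[0,2\pi]^n}\phi(e^{kt_1+i\theta_1},\ldots,e^{kt_n+i\theta_n})\,d\theta\,d\nu(t).
$$
As $k\to\infty$, the mean in $\theta$ tends to $\int\phi\,dm_I$ if $t\in F_I$, and to $0$ if some $t_i>0$. Apply dominated convergence and restrict to $U$. By Lemma~\ref{lem:domain}, $U$ is the whole domain of the product. \hfill$\square$

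\medskip
The numbers $\nu(F_I)$ factor as follows. Let $\pi$ be the projection onto $\R^{[n]\setminus I}$. When $|J(I)|=|I|$, let $e_I$ be the mass of the open negative orthant of $\R^{[n]\setminus I}$ for the measure $\MA(\max\{h_{\pi K_j},-1\}:j\notin J(I))$. We set $e_{[n]}=1$, and an empty mixed volume is $1$.

\begin{prop}\label{prop:expl}
$\displaystyle\NN(K_1,\ldots,K_n)=\sum e_I\,\MV\left(K_j^I:j\in J(I)\right)$, the sum being over the admissible $I$ with $|J(I)|=|I|$.
\end{prop}

{\it Proof.} Put $f_j=\max\{h_{K_j},-1\}$. If $j\in J(I)$ and $t\in F_I$, then $\partial f_j(t)=K_j^I$. So the gradient image of $F_I$ under $\sum\lambda_jf_j$ is $M+Y$, where $M=\sum_{j\in J(I)}\lambda_jK_j^I\subset\R^I$ and $Y$ is the gradient image of $F_I$ under $f=\sum_{j\notin J(I)}\lambda_jf_j$. As $Y$ is bounded, Fubini's theorem gives
$$
s^{-|I|}\Vol(sM+Y)\to\Vol(M)\Vol(\pi Y),\qquad s\to\infty,
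$$
with the volumes on the right taken in $\R^I$ and $\R^{[n]\setminus I}$. Hence the polynomial $\Vol(M+Y)$ has degree at most $|I|$ in the variables $\lambda_j$, $j\in J(I)$, and its part of degree $|I|$ is $\Vol(M)\Vol(\pi Y)$. Moreover, $\pi Y$ is the gradient image of the open negative orthant under the restriction of $f$ to $\R^{[n]\setminus I}$. The coefficient of $\lambda_1\cdots\lambda_n$ is therefore $0$ if $|J(I)|>|I|$, and is the stated product if $|J(I)|=|I|$. \hfill$\square$

\medskip
{\it Remark.} By Proposition~\ref{prop:mass} applied in $\C^{[n]\setminus I}$, the number $e_I$ is the residual mass at the origin of the indicators $\Psi_{\pi K_j}$, $j\notin J(I)$. When these have isolated singularities, it is the normalized mixed covolume of their local Newton diagrams \cite[\S8]{R3}.

\medskip
Now let the points $x^j$ be arbitrary. Put $X_i=\{x_i^1,\ldots,x_i^n\}\subset\C$ and choose a point $*_i\notin X_i$. Give each point of $X_i$ the weight $1$, and give $*_i$ the weight $1-|X_i|$, the Euler characteristic of $\C\setminus X_i$. For $\xi$ in the grid $\Xi=\prod_i(X_i\cup\{*_i\})$, let $\epsilon(\xi)$ be the product of the weights of its coordinates. Let $K_{j,\xi}$ be the body with the support function
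$$
t\mapsto h_{K_j}(t'),\qquad t_i'=t_i\ \text{if}\ \xi_i=x_i^j,\qquad t_i'=\max\{t_i,0\}\ \text{otherwise}.
$$
It is obtained from $K_j$ by allowing the coordinates with $\xi_i\ne x_i^j$ to decrease down to zero.

\begin{theo}\label{theo:main}
Let $u_1,\ldots,u_n\in\LL$ and $x^1,\ldots,x^n\in\C^n$ be arbitrary, and let $K_j=K(u_j,x^j)$. Then
\begin{equation}\label{eq:main}
\mu(u_1,\ldots,u_n)\le\sum_{\xi\in\Xi}\epsilon(\xi)\,\NN(K_{1,\xi},\ldots,K_{n,\xi}).
\end{equation}
If the points coincide, the right-hand side is $\NN(K_1,\ldots,K_n)$. For any bodies $K_j$ and any points $x^j$, equality holds for $u_j=\Psi_{K_j}(\cdot-x^j)$.
\end{theo}

{\it Proof.} By (\ref{eq:maj}), Lemma~\ref{lem:domain} and Theorem~\ref{theo:comp}, we have $\mu(u_1,\ldots,u_n)\le\mu(v_1,\ldots,v_n)$. It remains to show that the last mass equals the sum in (\ref{eq:main}). If the points coincide, then $*_i$ has weight zero and this is Proposition~\ref{prop:mass}.

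In general, choose $r$ and $R$ such that, for each $i$, the closed discs $D_y=\{|\zeta-y|\le r\}$, $y\in X_i$, are disjoint and lie in $\{|\zeta|<R\}$. Put
$$
\ell_y(\zeta)=\min\{\log(|\zeta-y|/r),0\},\qquad\ell_\infty(\zeta)=\log^+(|\zeta|/R),
$$
$$
V_j(z)=\max_{a\in K_j}\sum_ia_i\left(\ell_{x_i^j}(z_i)+\ell_\infty(z_i)\right).
$$
Define $V_{j,\xi}$ in the same way, but omit the terms $\ell_{x_i^j}(z_i)$ with $x_i^j\ne\xi_i$. Then
$$
V_j=v_j+O(1),\qquad V_{j,\xi}=\Psi_{K_{j,\xi}}(\cdot-\xi)+O(1).
$$
Since $\ell_y+\log^+(|\zeta-y|/r)$ is subharmonic, all these functions fall into $\LL$ after adding a large multiple of the locally bounded function $\sum_i\sum_{y\in X_i}\log^+(|z_i-y|/r)$. So multilinearity defines finite signed measures $\sigma=\bigwedge dd^cV_j$ and $\sigma_\xi=\bigwedge dd^cV_{j,\xi}$ on the respective sets $U$ and $U_\xi$ of proper intersection. The equality case of Theorem~\ref{theo:comp}, applied to each term of the expansions, and Proposition~\ref{prop:mass} give
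$$
\sigma(U)=\mu(v_1,\ldots,v_n),\qquad\sigma_\xi(U_\xi)=\NN(K_{1,\xi},\ldots,K_{n,\xi}).
$$

Let $W_\xi$ be the open set of all $z$ such that $z_i\notin D_y$ for every $i$ and every $y\in X_i\setminus\{\xi_i\}$. On $W_\xi$ we have $V_{j,\xi}=V_j$, so the sets $U_\xi$, $U$ and the measures $\sigma_\xi$, $\sigma$ agree there. Near a point outside $W_\xi$, all the $V_{j,\xi}$ are independent of one and the same variable $z_i$, so $\sigma_\xi$ vanishes there. Hence $\sigma_\xi(U_\xi)=\sigma(U\cap W_\xi)$.

Finally, $\sum_\xi\epsilon(\xi){\bf 1}_{W_\xi}\equiv1$. Indeed, this sum is a product over $i$. If $z_i\in D_y$ for some $y\in X_i$, only $\xi_i=y$ contributes to the $i$-th factor. Otherwise all the points contribute, and their weights add up to $1$. Integrating this identity against $\sigma$ completes the proof. \hfill$\square$

\medskip
{\it Remark.} By (\ref{eq:chain}), the theorem implies (\ref{eq:R}) for a common point. If the $u_j$ are properly intersected in $\C^n$, then $U=\C^n$ by Lemma~\ref{lem:domain}, so the extremal functions are properly intersected as well. Thus (\ref{eq:main}) is optimal also within the class treated in \cite{R2}.

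\section{Masses of generic translates}\label{sect:gen}

The group $G$ acts on $\C^n$ by coordinatewise multiplication. Let $\eta_k(\zeta)=k^{2n}\eta(k\zeta)$, where $\eta$ is a smooth radial probability density on $\C^n$ with compact support. For $u\in\LL$, let $u*\eta_k(z)$ be the mean of $u(ze^\zeta)$ with respect to $\eta_k$. These functions belong to $\LL$, and on $G$ they are smooth and decrease to $u$.

The following theorem shows that (\ref{eq:torus}) is generically an equality. For polynomials, the averaging step in its proof is due to Passare and Rullg\aa rd \cite{PR}. The use of differences of plurisubharmonic functions on the parameter space follows an idea of Dinh and Sibony \cite{DS}.

\begin{theo}\label{theo:gen}
Let $T\in\LD$, $u_1,\ldots,u_p\in\LL$, $\Psi_j=\Psi_{K(u_j,0)}$ and $M=\mu_G(T,\Psi_1,\ldots,\Psi_p)$. For all $\lambda=(\lambda^1,\ldots,\lambda^p)$ outside a pluripolar subset of $G^p$, the measures
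$$
\mu_k^\lambda=T\wedge\bigwedge_jdd^c\left[(u_j*\eta_k)(\lambda^jz)\right]
$$
converge weakly on $G$ to a measure $\mu^\lambda$ of total mass $M$. In particular, if for such $\lambda$ the product $T\wedge\bigwedge dd^c[u_j(\lambda^jz)]$ is defined on all of $G$, then its mass is $M$.
\end{theo}

{\it Proof.} By Theorem~\ref{theo:comp}, $\mu_k^\lambda(G)\le M$ for all $k$ and $\lambda$. Put $N=np$ and $\rho(z)=\sum_i\log(|z_i|+|z_i|^{-1})$. This is a positive exhaustion of $G$ belonging to $\LL(G)$, and $dd^c\rho$ extends to a K\"ahler form on $(\mathbf P^1)^n$.

Let $\Theta$ be the current on $G^p\times G$ which, in the coordinates $(y^1,\ldots,y^p,z)$ with $y^j=\lambda^jz$, is the tensor product $dd^cu_1\otimes\ldots\otimes dd^cu_p\otimes T$. Its convolution with $\eta_k^{\otimes p}$ in the variables $\lambda$ is
$$
\Theta_k=T(z)\wedge\bigwedge_jdd^c_{\lambda,z}\left[(u_j*\eta_k)(\lambda^jz)\right].
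$$
So $\Theta$ is closed and positive, of bidimension $(N,N)$. Apply Lemma~\ref{lem:finite} in $\C^{N+n}$ to the current $[\C^N]\otimes T$, the $p$ functions above, and $N$ copies of $\log(1+|\lambda|^2)+\sum\log(1+|z_i|^2)$. It shows that the $\Theta_k$ have bounded masses in $\mathbf P^N\times(\mathbf P^1)^n$, so $\Theta$ has finite mass. By the Skoda--El Mir theorem \cite[Ch.~III, Th.~2.3]{D}, the extension of $\Theta$ by zero is closed. If $\pi$ is the projection $(\lambda,z)\mapsto\lambda$, we thus have $\pi_*(\Theta\wedge dd^c\rho)=dd^cP$ for a plurisubharmonic function $P$ on $\C^N$.

Let $\phi\in C_0^\infty(G)$ be real, with $dd^c\phi\ge-C\,dd^c\rho$. Then $dd^c\pi_*(\phi\Theta)\ge-C\,dd^cP$. So $\pi_*(\phi\Theta)+CP$ is a plurisubharmonic function $Q_\phi$ on $G^p$, and
$$
\int\phi\,d\mu_k^\lambda=\left((Q_\phi-CP)*\eta_k^{\otimes p}\right)(\lambda)\to Q_\phi(\lambda)-CP(\lambda)\qquad\text{if}\ P(\lambda)>-\infty .
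$$
Hence $\mu^\lambda$ exists for such $\lambda$, and $\mu^\lambda(G)\le M$.

Let $\bar u_j$ be the mean of $u_j$ over the rotations of the coordinates. By the definition of the Newton body, $\bar u_j-C\le\Psi_j\le\bar u_j+\epsilon\rho+C_\epsilon$ on $G$ for every $\epsilon>0$. Theorem~\ref{theo:comp} and multilinearity show that $\bar\mu=T\wedge\bigwedge dd^c\bar u_j$ has mass $M$ on $G$. The mean of $\mu_k^\lambda$ over the compact torus $\mathbf T^N\subset G^p$ is $T\wedge\bigwedge dd^c(\bar u_j*\eta_k)$. Since $P$ is integrable on $\mathbf T^N$, dominated convergence shows that the mean of $\mu^\lambda$ is $\bar\mu$.

Take a smooth convex $g$ on $[0,\infty)$ with $g(0)=1$, $-1\le g'\le0$ and $g=0$ on $[2,\infty)$. For $\phi=r\,g(\rho/r)$ we may take $C=1$. The plurisubharmonic function $q_r=Q_\phi/r-M$ then satisfies
$$
q_r(\lambda)=\frac{P(\lambda)}r+\int g(\rho/r)\,d\mu^\lambda-M\qquad\text{if}\ P(\lambda)>-\infty .
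$$
So $q_r\le P/r$, and the mean of $q_r$ over $\mathbf T^N$ tends to $0$ as $r\to\infty$. Choose $r_m\ge2^m$ for which this mean is at least $-2^{-m}$. The series $q=\sum q_{r_m}$ defines a plurisubharmonic function with finite mean on $\mathbf T^N$. Outside the pluripolar set $\{P+q=-\infty\}$ its terms tend to zero, which means that $\mu^\lambda(G)=M$. \hfill$\square$

\medskip
{\it Remark.} The exceptional set need not be a countable union of analytic sets. Take $u_1=\log|z_1-1|$ and $u_2=\max\{\varphi(z_1)+\log|z_2|,0\}$ with any $\varphi\in\LL$ of one variable. The mass of the translates is $0$ when $\varphi(\lambda_1^2/\lambda_1^1)=-\infty$, and $1$ otherwise.

\section{The case of equality}\label{sect:crit}

For mixed non-pluripolar products, full mass has been studied through conditions on the individual potentials \cite{DDL} and through Lelong numbers \cite{V2}. The criterion below uses all subfamilies of the functions.

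Let $u_1,\ldots,u_p\in\LL$ be properly intersected on $G$ with respect to $T\in\LD$. Put $K_j=K(u_j,0)$ and $\Psi_j=\Psi_{K_j}$. For nonempty $J\subset[p]$ let
$$
H_J=\sum_{j\in J}\Psi_j,\qquad w_J=\max_{j\in J}\Big(u_j+\sum_{k\in J\setminus\{j\}}\Psi_k\Big).
$$
For $I\subsetneq J$ and $q=|J\setminus I|$, consider the condition
\begin{equation}\label{eq:cond}
\int_GR_{I,J}\wedge(dd^cw_J)^q=\int_GR_{I,J}\wedge(dd^cH_J)^q,
\end{equation}
where $R_{I,J}=T\wedge\bigwedge_{i\in I}dd^cu_i\wedge\bigwedge_{k\notin J}dd^c\Psi_k$.

\begin{theo}\label{theo:crit}
Suppose that (\ref{eq:cond}) holds for all $I\subsetneq J$ such that none of the $u_i$, $i\in I$, is locally bounded on $G$. Then
\begin{equation}\label{eq:full}
\mu_G(T,u_1,\ldots,u_p)=\mu_G(T,\Psi_1,\ldots,\Psi_p).
\end{equation}
Conversely, if all the $K_j$ have interior points, then (\ref{eq:full}) implies (\ref{eq:cond}) for all $I\subsetneq J$.
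\end{theo}

We need some notation. Let $A_j$ be the unboundedness locus of $u_j$ in $G$, and let $\PP_J$ be the cone of functions in $\LL(G)$ that are locally bounded off $\bigcap_{j\in J}A_j$. Thus $w_J,H_J\in\PP_J$, and $\PP_J\subset\PP_{J'}$ for $J'\subset J$. Any functions $f_j\in\PP_{\{j\}}$, $1\le j\le p$, are properly intersected. We abbreviate $\mu_G(T,f_1,\ldots,f_p)$ to $f_1\cdots f_p$ and extend this symmetric product multilinearly to differences. In each product below the factors can be assigned to distinct indices in this way. We use two properties.

\smallskip
(A) If $f\ge0$ is a difference of two functions in $\PP_{\{1\}}$ and $f_j\in\PP_{\{j\}}$, then $f\cdot f_2\cdots f_p\ge0$. This is Theorem~\ref{theo:comp}.

\smallskip
(B) If $y_j\in\PP_{\{j\}}$ for $j\in J$ and $y=\max_{j\in J}y_j$, then $\prod_{j\in J}(y-y_j)\cdot R=0$ for any product $R$ of factors with the remaining indices.

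\smallskip
For two functions, (B) is an identity of B\l ocki \cite{Bl1}. To prove it in general, we show that the corresponding current vanishes. By decreasing regularization we may assume the $y_j$ continuous. For $\epsilon>0$, near each point one of the functions $\max\{y_j,y-\epsilon\}-y_j$ is identically zero, so the wedge product of their $dd^c$ vanishes. They converge uniformly to $y-y_j$ as $\epsilon\to0$, and (B) follows.

\begin{lem}\label{lem:null}
Let $S\subset[p]$, $|S|=q\ge1$, and let $R$ be a product of functions from $\PP_{\{k\}}$, $k\notin S$. If $w\le H$ belong to $\PP_S$ and $w^qR=H^qR$, then
$$
(H-w)\,v_1\cdots v_{q-1}R=0\qquad\text{for all}\ v_i\in\PP_S\ \text{with}\ v_i\le H.
$$
\end{lem}

{\it Proof.} For $q=1$ there is nothing to prove. Let $q=2$, $v=v_1$, $v_\epsilon=(1-\epsilon)H+\epsilon v$ and $w'=\max\{w,v_\epsilon\}$. By (A), the product of $R$ with any two of the functions $w\le w'\le H$ equals $H^2R$. So $(w'-w)w'R=(w'-w)HR=0$. By (B), $(w'-w)(w'-v_\epsilon)R=0$, and hence $(w'-w)vR=0$. Therefore
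$$
0\le(H-w)vR=(H-w')vR\le(H-v_\epsilon)vR=\epsilon\,(H-v)vR,
$$
and we let $\epsilon\to0$.

Let $q>2$. For $0\le s\le q-2$, the product $R_s=w^sH^{q-2-s}R$ satisfies $w^2R_s=H^2R_s$ by (A). Thus $(H-w)v_1R_s=0$. Summing over $s$ gives $w^{q-1}v_1R=H^{q-1}v_1R$, and we proceed by induction with $v_1R$ in place of $R$. \hfill$\square$

\medskip
{\it Proof of Theorem~\ref{theo:crit}.} By Theorem~\ref{theo:comp}, adding constants to the $u_j$ changes none of the masses, so we assume $u_j\le\Psi_j$. Put $a_j=\Psi_j-u_j$ and $c_J=H_J-w_J=\min_{j\in J}a_j$. Property (B) with $y_j=H_J-a_j$ reads
\begin{equation}\label{eq:id}
\prod_{j\in J}(a_j-c_J)\cdot R=0 .
\end{equation}

{\it Sufficiency.} Fix $J$ and take $R=\prod_{k\notin J}\Psi_k$ in (\ref{eq:id}). Each term of the expansion that contains $c_J$ is a linear combination of products $c_Jf_1\cdots f_{|J|-1}R$. Here the $f$'s are among $w_J$, $H_J$ and $\Psi_j,u_j$ with $j\in J$, and each $u_j$ occurs at most once.

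Let $I$ index the factors $u_i$ in such a product that are not locally bounded. The other $f$'s lie in $\PP_{J\setminus I}$. They are at most $H_J$ after adding a pluriharmonic term: for $\Psi_j$ and $u_j$, add $\langle b,\Log z\rangle$ with $b\in\sum_{k\in J\setminus\{j\}}K_k$. So the product vanishes by (\ref{eq:cond}) and Lemma~\ref{lem:null}. Consequently,
$$
\prod_{j\in J}a_j\prod_{k\notin J}\Psi_k=0\qquad\text{for every}\ J\ne\emptyset,
$$
and expanding $\prod u_j=\prod(\Psi_j-a_j)$ gives (\ref{eq:full}).

{\it Necessity.} By (\ref{eq:full}) and (A), all the products $f_1\cdots f_p$ with $f_k\in\{u_k,\Psi_k\}$ are equal. We claim that for every $J$ and every $R=\prod_{k\notin J}f_k$ with such factors,
\begin{equation}\label{eq:claim}
c_J\,v_1\cdots v_{|J|-1}R=0\qquad\text{for all}\ v_i\in\PP_J .
\end{equation}
This is clear for $|J|=1$. Let $|J|=m>1$ and $c=c_J$, and assume the claim for smaller sets. If $\emptyset\ne I\subsetneq J$, then $0\le c\le c_{J\setminus I}$. By (A) and the induction hypothesis,
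\begin{equation}\label{eq:step}
c\,v_1\cdots v_{m-|I|-1}\prod_{i\in I}f_i\cdot R=0\qquad\text{for}\ v_s\in\PP_J,\ f_i\in\{u_i,\Psi_i\}.
\end{equation}
Now expand (\ref{eq:id}). The term $\prod_{j\in J}a_j\cdot R$ vanishes because all the products $f_1\cdots f_p$ are equal. The terms containing both $c$ and some $a_j$ vanish by (\ref{eq:step}). Hence $c^mR=0$. Summing (\ref{eq:step}) over $I=\{i\}$, $i\in J$, with $f_i=\Psi_i$, we also get $c^sH_J^{m-s}R=0$ for $1\le s<m$. Thus
$$
w_J^mR=(H_J-c)^mR=H_J^mR,
$$
and Lemma~\ref{lem:null} gives (\ref{eq:claim}) for $v_i\le H_J$. If $b$ is an interior point of $\sum_{j\in J}K_j$, then any $v\in\PP_J$ satisfies $\epsilon v+\langle b,\Log z\rangle-C\le H_J$ for suitable $\epsilon,C>0$. This proves the claim.

Finally, the difference of the two sides of (\ref{eq:cond}) is the sum of the products
$$
c_J\,w_J^sH_J^{q-1-s}\prod_{i\in I}u_i\prod_{k\notin J}\Psi_k,\qquad0\le s<q.
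$$
They vanish by (\ref{eq:claim}) if $I=\emptyset$, and by (\ref{eq:step}) otherwise. \hfill$\square$

\medskip
If $T=1$ and $|J|=1$, condition (\ref{eq:cond}) is automatic. Indeed, $R_{\emptyset,J}$ is then rotation invariant, so $u_j$ can be replaced with $\bar u_j$, which has the same mass as $\Psi_j$ (see the proof of Theorem~\ref{theo:gen}). This gives

\begin{cor}\label{cor:crit}
Let $u_1,\ldots,u_n\in\LL$ be locally bounded on $G$, and let their Newton bodies $K_j$ at $0$ have interior points. Then $\mu_G(u_1,\ldots,u_n)=\MV(K_1,\ldots,K_n)$ if and only if, for every $J\subset[n]$ with $|J|\ge2$,
$$
\int_G(dd^cw_J)^{|J|}\wedge\bigwedge_{k\notin J}dd^c\Psi_k
$$
equals $\MV$ of the bodies $K_k$, $k\notin J$, and $|J|$ copies of $\sum_{j\in J}K_j$.
\end{cor}

{\it Remarks.} Below, $\Delta$ is the standard simplex.

1. If each $K_j$ contains a positive multiple of $\Delta$, the pluriharmonic terms in the proof are not needed. Theorem~\ref{theo:crit} then holds with $\C^n$ in place of $G$, and it characterizes equality in (\ref{eq:R}) for indicators at the origin.

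2. The set $J=[n]$ alone is not enough. For $u_1=u_2=\log^+|z_1+z_2+z_3|$ and $u_3=\Psi_\Delta$, all the bodies are $\Delta$ and $w_{[3]}=H_{[3]}+O(1)$, but $\mu(u_1,u_2,u_3)=0$.

3. The conditions with $I\ne\emptyset$ cannot be dropped. In $\C^2$ take $u_1=\log|1+z_1+z_2|$, $s=\rho_0-u_1+C\ge1$ and $u_2=\max\{\rho_0-\sqrt s,0\}$. Since
$$
\rho_0-\sqrt s=\sup_{0<\epsilon\le1/2}\left((1-\epsilon)\rho_0+\epsilon u_1-\epsilon C-\frac1{4\epsilon}\right),
$$
the function $u_2$ is plurisubharmonic, and Theorem~\ref{theo:comp} gives $\mu_G(u_2,u_2)\ge(1-\epsilon)^2$ for every such $\epsilon$. So $K_1=K_2=\Delta$, and all the conditions with $I=\emptyset$ hold. Yet $u_2=0$ on the line $\{u_1=-\infty\}$, so $\mu(u_1,u_2)=0$.

4. Equality cannot be characterized by Lelong numbers at infinity, as a known construction going back to Cegrell shows. Let $\varphi$ be the logarithmic potential of a non-atomic probability measure carried by a compact polar subset of $\C\setminus\{0\}$. Put $y_1=\varphi(z_1)+\log|z_2|$, $y_2=\log^+|z_1|$ and $u=\max\{y_1,y_2\}$. Then $K=K(u,0)=[0,1]^2$, and $u-\Psi_K$ has zero Lelong numbers everywhere on $\mathbf P^1\times\mathbf P^1$. Since $\varphi=-\infty$ almost everywhere for $dd^c\varphi$, we have $u\,y_1=0$. By (B), $\mu_G(u,u)=u\,y_1+u\,y_2-y_1y_2=1$, whereas $\MV(K,K)=2$.

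\section{Algebraic case: zeros of polynomial mappings}\label{sect:alg}

Let $P=(P_1,\ldots,P_p)$, $p\le n$, have nonzero polynomial components. Let $Z_P$ be the chain formed by the components of $\{P=0\}$ of codimension $p$, with their intersection multiplicities. Near a point where the zero set has codimension $p$, the functions $\log|P_j|$ are properly intersected and their product is $Z_P$ \cite[Ch.~III, \S4]{D}. Applying Theorem~\ref{theo:main} with $u_j=\rho_0$ for $j>p$, we get the following optimal-indicator version of \cite[Cor.~6.1]{R2}, free of general position.

\begin{cor}\label{cor:alg}
If $K_j$ is the Newton polytope of $P_j$, then
$$
\delta(Z_P)\le\NN(K_1,\ldots,K_p,\Delta,\ldots,\Delta).
$$
More generally, if $K_j$ is the Newton polytope of $P_j$ at $x^j$ for $j\le p$, and $K_j=\Delta$ for $j>p$, then $\delta(Z_P)$ is bounded by the right-hand side of (\ref{eq:main}).
\end{cor}

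For a common point this is the known affine Bernstein bound. If all $I$ are admissible, $\NN$ is the stable mixed volume of \cite{HS}, whose lifting construction is the model for (\ref{eq:nu}); for arbitrary lattice polytopes see \cite{Ro}, \cite{M}. The sum over $\Xi$ for different points is related in spirit to the bound of Philippon and Sombra \cite{PS}, which adds up contributions from the points of one coordinate line. Note also that Bernstein's non-degeneracy condition means that $c_{[n]}$ is bounded off a compact subset of $G$. In Theorem~\ref{theo:crit} this boundedness is replaced by conditions on masses.

Two examples in $\C^2$ compare Theorem~\ref{theo:main} with (\ref{eq:R}). First, let $P_1=z_1$ and $P_2=1+z_2+(z_1z_2)^m$. At the origin, only $I=\{2\}$ contributes in Proposition~\ref{prop:expl}, and $\NN=1$ is the number of zeros. The right-hand side of (\ref{eq:R}) equals $m$, at whichever points the indicators are taken.

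Second, let $P_1=1+z_1z_2$ and $P_2=1+(z_1-1)(z_2-1)$, with $x^1=(0,0)$ and $x^2=(1,1)$. Both bodies are the segment from $(0,0)$ to $(1,1)$, so the right-hand side of (\ref{eq:R}) is $0$. However, the system is equivalent to $z_1+z_2=1$, $z_1z_2=-1$ and has two solutions. In (\ref{eq:main}), each of the nine numbers $\NN(K_{1,\xi},K_{2,\xi})$ equals $2$ and the weights add up to $1$, so the bound is exactly $2$.

\end{document}
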